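\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\title[Transitive maximal curves]{A short proof of the classification of
maximal curves with a transitive automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $\F_{q^2}$-maximal curve of genus $g\ge2$. Its rational
points form a single orbit of $\Aut(X)$ exactly when $X$ is the Hermitian
curve or the maximal Klein quartic over $\F_{25}$. This is a theorem of
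Tafazolian for odd $q$, and of Giulietti and Korchm\'aros for even $q$.
We give a short proof that covers all characteristics at once. It compares
orbit lengths with the number of $\F_{q^4}$-rational points and with the
degree of one invariant divisor, and it uses no classification of finite
groups or of curves with many automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a power $q$ of $p$. Curves are assumed smooth,
projective and geometrically irreducible. A curve $X/\F_{q^2}$ of genus $g$
is \emph{maximal} when it attains the Hasse--Weil bound, that is, when
\[
  \#X(\F_{q^2})=(q+1)^2+q(2g-2).
\]
The basic example is the Hermitian curve
\[
  \cH_{q+1}:\quad y^{q+1}=x^q+x
\]
of genus $q(q-1)/2$, whose rational points are permuted doubly
transitively by $PGU(3,q)$ \cite[Theorem~12.24]{HKT}.

Giulietti and Korchm\'aros \cite[Theorem~9.1]{GK2010} showed that, for even
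$q$, no other maximal curve of genus at least two has a single orbit of
rational points. Gunby, Smith and Yuan \cite[Lemma~3.23]{GSY} treated wild
actions with $q=p\ge7$. The full answer for odd $q$, which contains one
more curve, is due to Tafazolian \cite[Theorem~1.1]{Taf}. We give a new
proof of the combined statement.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $X$ be an $\F_{q^2}$-maximal curve of
genus $g\ge2$. The set $X(\F_{q^2})$ is a single orbit of $\Aut(X)$ in
precisely the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X\simeq\cH_{q+1}$ over $\F_{q^2}$;
\item $(q,g)=(5,3)$, and then $X$ is the $\F_{25}$-maximal Klein quartic.
\end{enumerate}
\end{theorem}

When $p$ divides $|\Aut(X)|$, the proof in \cite{Taf} separates cyclic from
noncyclic Sylow $p$-subgroups. The cyclic case is divided further, and it
appeals to the tame case. The noncyclic case rests on Henn's classification
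\cite{Henn} and on a theorem of Guralnick, Malmskog and Pries \cite{GMP},
hence on the classification of finite simple groups. When $p$ does not
divide $|\Aut(X)|$, the numerical candidates are removed by individual
arguments. These use lifting to characteristic zero, Breuer's
classification of group actions on Riemann surfaces \cite{Breuer}, the
structure of groups of orders $120$, $320$, $540$ and $560$, and a
Hasse--Witt computation. Related classifications, under lower bounds on the
group order, have since been obtained by Tafazolian \cite{TafZero} for
curves of $p$-rank zero and by Ma and Wang \cite[Theorem~C]{MW} for maximal
curves with $q\ge125$. Nothing mentioned in this paragraph is used below.

We keep the division into a tame and a wild case. Suppose that $X$ is not
Hermitian and that its rational points form one orbit. In the wild case,
the order of the tame quotient of a point stabilizer divides the wild part
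of the different exponent. Inserted into the Riemann--Hurwitz formula, this
forces every other orbit to have more than $q^4$ points. Hence
$X(\F_{q^4})=X(\F_{q^2})$, which happens only for the Hermitian curve. The
structure of the Sylow subgroups plays no role. In the tame case we
subtract the rational points from the ramification divisor of the Frobenius
linear series. What remains is effective and invariant, so its degree is a
sum of orbit lengths. Apart from the Klein quartic, only one numerical
candidate passes this test, and it is excluded by being hyperelliptic.

Several steps have earlier sources. The estimate in Lemma~\ref{lem:ratio},
the reduction to a list of triangle signatures, the use of hyperellipticity
for $(q,g)=(7,5)$ and the orbit count on the Klein quartic follow
\cite{Taf}. The identity \eqref{eq:global} and the resulting bound $e>q$
occur in the cyclic case of that paper. All of these are proved again here.
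The analysis of one wild and one tame short orbit goes back to Stichtenoth
\cite{Sti}; see \cite[\S3.2]{BMT} for maximal curves with $q=p$. Comparing
the point counts over $\F_{q^2}$ and $\F_{q^4}$ is Ihara's idea
\cite{Ihara}, and comparing the ramification divisor with the set of
rational points is a standard device for maximal curves \cite{FGT}.

Throughout, $X$ is an $\F_{q^2}$-maximal curve of genus $g\ge2$ with
Frobenius morphism $\Phi$. Points, divisors and automorphisms are
geometric. We put
\[
  G=\Aut(X),\qquad \Omega=X(\F_{q^2}),\qquad N=\#\Omega,\qquad
  \rho=\frac{2g-2}{N},
\]
and we let $\bar g$ be the genus of $X/G$. The stabilizer of a point $P$ is
$G_P$, and its ramification groups in the lower numbering are $G_P^{(i)}$.
Recall that $G_P^{(1)}$ is a $p$-group and that $G_P/G_P^{(1)}$ is a cyclic
$p'$-group \cite[Chapter~IV, \S2]{Serre}.

\section{Preliminaries}\label{sec:prelim}

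\subsection{Maximal curves}

The next lemma collects standard facts. For (i), see
\cite[Lemma~1.1 and Corollary~1.2]{FGT}, and for (ii), see
\cite[Theorem~3.10]{GSY}. By (i), $X$ has $p$-rank zero, so the first
assertion of (iii) is \cite[Lemma~11.129]{HKT}; the second follows from
$N\equiv1\pmod p$. Part (iv) combines the theorems of Fuhrmann--Torres
\cite{FT} and R\"uck--Stichtenoth \cite{RS}.

\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ acts on the Jacobian of $X$ as $-q$. In particular,
$\#X(\F_{q^4})=q^4+1-2gq^2$, and
\[
  qQ+\Phi(Q)\sim(q+1)P\qquad(Q\in X,\ P\in\Omega).
\]
\item All elements of $G$ are defined over $\F_{q^2}$. Thus $G$ preserves
$\Omega$ and $X(\F_{q^4})$.
\item An element of $G$ of order $p$ has exactly one fixed point. This
point belongs to $\Omega$.
\item Either $X\simeq\cH_{q+1}$ over $\F_{q^2}$, or $g\le(q-1)^2/4$.
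\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ratio}
If $X$ is not Hermitian, then $1/\rho>q+2$ and $1/\rho\ge11$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:facts}(iv) gives $0<2g-2\le(q-3)(q+1)/2$. Hence $q\ge4$ and
\[
  \frac1\rho=q+\frac{(q+1)^2}{2g-2}\ \ge\ q+2+\frac8{q-3}
  =11+\frac{(q-5)(q-7)}{q-3}.
\]
The last fraction is nonnegative because $q\ne6$.
\end{proof}

\subsection{The Frobenius linear series}\label{subsec:series}

By Lemma~\ref{lem:facts}(i), the series $\cD=|(q+1)P|$ is the same for all
$P\in\Omega$, so it is preserved by $G$. It is very ample
\cite[Theorem~2.5]{KT}. Its dimension $r$ is therefore at least $2$, and
Castelnuovo's bound (see \cite[\S1]{FGT}) gives
\begin{equation}\label{eq:cast}
  8(r-1)g\le(2q-r+1)^2 .
\end{equation}

We recall three facts from St\"ohr and Voloch
\cite[\S1, especially Theorem~1.5 and Corollary~1.9]{SV}. First, the
multiplicity of a point $Q$ in the members of $\cD$ takes exactly $r+1$
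values, called the \emph{orders} at $Q$, and outside a finite set of points
they form a fixed sequence $\epsilon_0<\dots<\epsilon_r$. Second, the
points with a different sequence form the support of an effective divisor
$R$, the \emph{ramification divisor}, which depends only on $\cD$ and has
degree
\begin{equation}\label{eq:degR}
  \deg R=(\epsilon_0+\dots+\epsilon_r)(2g-2)+(r+1)(q+1).
\end{equation}
Third, $\epsilon_i=i$ whenever $\epsilon_i<p$.

\begin{lemma}\label{lem:divisor}
If $q=p$, then $X$ carries an effective $G$-invariant divisor of degree
\[
  w(r):=r(r-1)(g-1)-(q-r)(q+1).
\]
\end{lemma}

\begin{proof}
Let $Q\notin\Omega$. Since $qQ+\Phi(Q)\in\cD$, the number $q$ is an order
at $Q$. The number $q+1$ is not, because $(q+1)Q\in\cD$ would give
$Q\sim\Phi(Q)$ on a curve of positive genus. Thus $\epsilon_r=q=p$, and so
$\epsilon_i=i$ for $i<r$. At a point of $\Omega$, on the other hand, $q+1$
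is an order. Hence the $G$-invariant divisor $R-\sum_{P\in\Omega}P$ is
effective. By \eqref{eq:degR}, its degree is
\[
  \Bigl(\frac{r(r-1)}2+q\Bigr)(2g-2)+(r+1)(q+1)-(q+1)^2-q(2g-2)=w(r).
  \qedhere
\]
\end{proof}

\subsection{Ramification groups}

\begin{lemma}\label{lem:local}
For $P\in\Omega$, put
\[
  n=|G_P^{(1)}|,\qquad m=[G_P:G_P^{(1)}],\qquad
  \Delta=\sum_{i\ge1}\bigl(|G_P^{(i)}|-1\bigr).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m$ divides $\Delta$.
\item If $m>q$ and $G_P^{(2)}\ne G_P^{(1)}$, then $n\ge q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on the cotangent line at $P$ identifies $G_P/G_P^{(1)}$ with the
group generated by a primitive $m$-th root of unity $\zeta$. As $P$ and the
elements of $G_P$ are defined over $\F_{q^2}$, we have $\zeta\in\F_{q^2}$.
For $i\ge1$, the quotient $V_i=G_P^{(i)}/G_P^{(i+1)}$ embeds in the
additive group of $\overline{\F}_p$, and its image is stable under
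multiplication by $\zeta^i$
\cite[Chapter~IV, \S2, Propositions~7 and~9]{Serre}. So $V_i$ is a vector
space over $\F_p(\zeta^i)$. It follows that $\zeta^{i(|V_i|-1)}=1$, that
is, $m\mid i(|V_i|-1)$. Summation by parts gives
\[
  \Delta=\sum_{i\ge1}i\bigl(|G_P^{(i)}|-|G_P^{(i+1)}|\bigr)
        =\sum_{i\ge1}i\,(|V_i|-1)\,|G_P^{(i+1)}|,
\]
which proves (i). A proper subfield of $\F_{q^2}$ has at most $q$ elements.
Under the hypotheses of (ii), $V_1$ is therefore a nonzero vector space
over $\F_p(\zeta)=\F_{q^2}$, and $n\ge|V_1|\ge q^2$.
\end{proof}

\section{The tame case}\label{sec:tame}

In the first two subsections we assume that $X$ is not Hermitian, that $G$
is transitive on $\Omega$, and that $p\nmid|G|$. We write $|G|=sN$, where
$s$ is the order of the stabilizer of a rational point.

\subsection{Numerical candidates}

\begin{lemma}\label{lem:candidates}
The numbers $q$, $g$, $|G|$ and the signature of $X\to X/G$ are given by a
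row of Table~\ref{tab:candidates}. In particular, $q=p$.
\end{lemma}

\begin{table}[ht]
\centering
\caption{The tame candidates. A dash marks a value of $r$ that violates
\eqref{eq:cast}; in every row, so does each $r\ge6$.}
\label{tab:candidates}
\begin{tabular}{rrrccrrr}
\toprule
$q$ & $g$ & $|G|$ & signature & short orbit lengths
 & $w(3)$ & $w(4)$ & $w(5)$\\
\midrule
5  & 3  & 168  & $(2,3,7)$  & $84,\ 56,\ 24$     & $0$   & --    & --\\
7  & 5  & 120  & $(2,3,10)$ & $60,\ 40,\ 12$     & $-8$  & $24$  & --\\
11 & 9  & 320  & $(2,4,5)$  & $160,\ 80,\ 64$    & $-48$ & $12$  & $88$\\
11 & 19 & 540  & $(2,3,10)$ & $270,\ 180,\ 54$   & $12$  & --    & --\\
11 & 25 & 2016 & $(2,3,7)$  & $1008,\ 672,\ 288$ & $48$  & --    & --\\
13 & 15 & 560  & $(2,4,5)$  & $280,\ 140,\ 112$  & $-56$ & $42$  & $168$\\
17 & 55 & 2160 & $(2,4,5)$  & $1080,\ 540,\ 432$ & $72$  & --    & --\\
19 & 41 & 1920 & $(2,3,8)$  & $960,\ 640,\ 240$  & $-80$ & $180$ & --\\
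\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Let $e_1,\dots,e_b$ be the ramification indices over the branch points of
$X\to X/G$. The Riemann--Hurwitz formula and Lemma~\ref{lem:ratio} give
\[
  0<\frac\rho s=2\bar g-2+\sum_{i=1}^b\Bigl(1-\frac1{e_i}\Bigr)
  \le\frac1{11s}.
\]
Unless $\bar g=0$ and $b=3$, a positive value of the middle expression is
at least $1/6$. For $\bar g=0$ and $b=3$, the expression increases with
each $e_i$, and it exceeds $1/11$ at $(2,3,14)$, $(2,4,7)$, $(2,5,5)$,
$(3,3,5)$ and $(3,4,4)$. Since $s\in\{1,e_1,e_2,e_3\}$, the following cases
remain:
\[
\begin{array}{lll}
 s=1, & (2,3,c),\ c=7,\dots,13: &
 \rho=\frac1{42},\ \frac1{24},\ \frac1{18},\ \frac1{15},\
      \frac5{66},\ \frac1{12},\ \frac7{78};\\[3pt]
 s=1, & (2,4,5),\ (2,4,6),\ (3,3,4): &
 \rho=\frac1{20},\ \frac1{12},\ \frac1{12};\\[3pt]
 s=2, & (2,3,7),\ (2,3,8): & \rho=\frac1{21},\ \frac1{12};\\[3pt]
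 s=3, & (2,3,7): & \rho=\frac1{14}.
\end{array}
\]

Write $\rho=k/L$ in lowest terms, and put $t=L-kq$. Then $2k<t<L$ by
Lemma~\ref{lem:ratio}, and the formula for $N$ becomes
\begin{equation}\label{eq:genus}
  t\,(2g-2)=k(q+1)^2 .
\end{equation}
As $k$ divides $2g-2$, we see that $t$ divides $(q+1)^2$. Moreover
$k(q+1)=L+k-t$, so
\[
  t\mid(L+k)^2 .
\]
For $\rho=\frac1{42},\frac1{18},\frac1{12},\frac5{66}$ the number $L+k$ is
prime, and there is no such $t$. For $\rho=\frac7{78}$ we get
$t\in\{17,25\}$, and $q$ is not an integer. For $\rho=\frac1{21}$ we get
$t\in\{4,11\}$, and \eqref{eq:genus} makes $2g-2$ odd. In the other cases
$k=1$, and we find
\[
\begin{array}{c|cccc}
 L & 14 & 15 & 20 & 24\\ \hline
 t & \ 3,5,9\ & \ 4,8\ & \ 3,7,9\ & 5\\
 q & \ 11,9,5\ & \ 11,7\ & \ 17,13,11\ & 19
\end{array}
\]
The value $q=9$ is ruled out, because there $s=3=p$. The remaining eight
values, with $g$ given by \eqref{eq:genus}, are the rows of the table.
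\end{proof}

\subsection{Exclusion of seven rows}

\begin{proposition}\label{prop:tame}
If $X$ is not Hermitian, $G$ is transitive on $\Omega$ and $p\nmid|G|$,
then $(q,g)=(5,3)$.
\end{proposition}

\begin{proof}
An effective invariant divisor is a sum of orbits, and the length $|G|$ of
a regular orbit is a multiple of each short orbit length $|G|/e_i$. By
Lemma~\ref{lem:divisor}, $w(r)$ is thus a nonnegative integer combination
of the three short orbit lengths. Since $w(2)=2g-q(q-1)<0$, we have
$r\ge3$. Table~\ref{tab:candidates} lists $w(r)$ for all $r$ with
$3\le r\le q+1$ that satisfy \eqref{eq:cast}. In the last six rows no
listed value is such a combination.

It remains to exclude $(q,g)=(7,5)$. Here some point has a cyclic
stabilizer $C$ of order $10$. If $X\to X/C$ has $b_j$ branch points of
index $j$, then
\[
  8=10\bigl(2g(X/C)-2\bigr)+9b_{10}+8b_5+5b_2,\qquad b_{10}\ge1 .
\]
The only solution is $g(X/C)=0$ and $(b_{10},b_5,b_2)=(2,0,2)$. The
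involution of $C$ then has $b_{10}+5b_2=12=2g+2$ fixed points, so its
quotient has genus zero. This double cover is defined over $\F_{49}$ by
Lemma~\ref{lem:facts}(ii), whence $N\le2\cdot50$. But $N=120$.
\end{proof}

\subsection{The Klein quartic}

Two published facts identify the exceptional curve, here as in \cite{Taf}.
There is exactly one $\F_{25}$-maximal curve of genus $3$ up to
$\F_{25}$-isomorphism \cite[proof of Lemma~3.1, item~(3)]{BMT}. It is a
form of the Klein quartic, with automorphism group $PSL(2,7)$
\cite[\S3.1]{BTT}.

\begin{proposition}\label{prop:klein}
If $(q,g)=(5,3)$, then $G$ is transitive on $\Omega$.
\end{proposition}

\begin{proof}
The order $168$ of $G\simeq PSL(2,7)$ is prime to $5$, so all point
stabilizers are cyclic, of order $1$, $2$, $3$, $4$ or $7$. Since $N=56$,
some orbit in $\Omega$ has length prime to $3$. Its stabilizers have order
$3$, so it has $56$ points and equals $\Omega$.
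\end{proof}

\section{The wild case}\label{sec:wild}

In the next two lemmas we assume that $X$ is not Hermitian, that $G$ is
transitive on $\Omega$, and that $p$ divides $|G|$. Fix $P\in\Omega$, and
let $n$, $m$ and $\Delta$ be as in Lemma~\ref{lem:local}. Then $|G|=nmN$.
As $p\nmid mN$, we have $\Delta\ge n-1\ge1$.

\subsection{Short orbits}

\begin{lemma}\label{lem:orbits}
There is a positive integer $e$ such that every orbit other than $\Omega$
has at least $|G|/e$ points, and
\begin{equation}\label{eq:global}
  \Delta=1+\rho+\frac{nm}{e}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_b$ be the stabilizer orders of the short orbits other than
$\Omega$. They are prime to $p$ by Lemma~\ref{lem:facts}(iii). The
different exponent of $X\to X/G$ at a point of $\Omega$ is $nm-1+\Delta$.
After division by $N$, the Riemann--Hurwitz formula therefore reads
\[
  \rho=\Delta-1+nm\,\eta,\qquad
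  \eta=2\bar g-1+\sum_{i=1}^b\Bigl(1-\frac1{e_i}\Bigr).
\]
If $\bar g\ge1$ or $b\ge2$, then $\eta=0$ or $\eta\ge1/6$, so $\rho$ is an
integer or $\rho\ge1/6$. Both contradict $0<\rho\le1/11$. Thus $\bar g=0$
and $b\le1$. Taking $e=e_1$ if $b=1$, and $e=1$ if $b=0$, we get
$\eta=-1/e$.
\end{proof}

\subsection{The stabilizer of a rational point}

\begin{lemma}\label{lem:stabilizer}
We have $m>e$ and $n\ge q^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:global} and Lemma~\ref{lem:local}(i), the number
$e(1+\rho)=e\Delta-nm$ is a positive multiple of $m$. Hence there is an
integer $u\ge1$ with
\begin{equation}\label{eq:key}
  um=e(1+\rho),\qquad \Delta=(1+\rho)\Bigl(1+\frac nu\Bigr).
\end{equation}
The positive numbers $e\rho=um-e$ and $(n+u)\rho=u\Delta-n-u$ are integers.
By Lemma~\ref{lem:ratio}, it follows that
\[
  e>q\qquad\text{and}\qquad n+u\ge11 .
\]

Suppose that $u\ge2$. Then $n-1\le\Delta\le\frac{12}{11}(1+\frac n2)$, which
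gives $n\le4$, and so $u\ge7$. Now \eqref{eq:key} yields
$1<\Delta\le\frac{12}{11}\cdot\frac{11}{7}<2$, although $\Delta$ is an
integer.

Therefore $u=1$. Consequently $m=e(1+\rho)>e>q$ and $n\ge10$. Also
\[
  \Delta\le\tfrac{12}{11}(n+1)<2(n-1),
\]
so $G_P^{(2)}\ne G_P^{(1)}$. Lemma~\ref{lem:local}(ii) gives $n\ge q^2$.
\end{proof}

\subsection{Points over the quadratic extension}

\begin{proposition}\label{prop:wild}
If $G$ is transitive on $\Omega$ and $p$ divides $|G|$, then
$X\simeq\cH_{q+1}$ over $\F_{q^2}$.
\end{proposition}

\begin{proof}
Assume the contrary. By Lemmas~\ref{lem:orbits} and~\ref{lem:stabilizer},
the length of every orbit other than $\Omega$ is at least
\[
  \frac{nmN}{e}>q^2N>q^4>\#X(\F_{q^4}).
\]
Since $X(\F_{q^4})$ is a union of orbits, it coincides with $\Omega$. Thus
\[
  q^4+1-2gq^2=q^2+1+2gq,
\]
that is, $g=q(q-1)/2$. This contradicts Lemma~\ref{lem:facts}(iv).
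\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), transitivity comes from the action of $PGU(3,q)$. In case
(ii), it is Proposition~\ref{prop:klein}.

Now let $G$ be transitive on $\Omega$, and suppose that $X$ is not
Hermitian. Proposition~\ref{prop:wild} shows that $p\nmid|G|$, and then
Proposition~\ref{prop:tame} gives $(q,g)=(5,3)$. By the facts recalled
before Proposition~\ref{prop:klein}, $X$ is the $\F_{25}$-maximal Klein
quartic.
\end{proof}

\end{document}
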